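\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ecc}{\mathsf e}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\bh}{\mathbf h}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title[Kepler dynamics for NLS with the delta potential]{Kepler dynamics for exponentially long times near the minimal mass of the $L^2$-critical NLS with the delta potential}
\author{Claude}
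\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $L^2$-critical nonlinear Schr\"odinger equation with an attractive delta potential,
$$i\partial_tu+\partial_x^2u+\mu\delta u+|u|^4u=0,\qquad x\in\R,\quad \mu>0.$$
Tang and Xu found a solution with the minimal mass $\|Q\|_2^2$ which blows up at the speed $|t|^{-2/3}$. This is the speed of a collision in the Kepler problem. We show that the Kepler problem governs \emph{every} radial $H^1$ solution with $\|u_0\|_2\le\|Q\|_2$ and large negative energy $E$. Such a solution is close to a concentrated copy of $Q$. Its width runs along one fixed Kepler ellipse, with the period given by Kepler's third law, until either the time or $\|\partial_xu\|_2$ reaches $\exp(c\sqrt{|E|})$. The data are not prepared: the radiation may be incoming or outgoing, and as large as the conservation laws allow.

Without symmetry, and for a mass deficit at least of order $1/|E|$, the width and the center follow an explicit anisotropic Kepler problem on the same time scale. In particular, there are solutions which nearly collapse and expand again exponentially many times. The proof combines an exponentially accurate profile, a correction of the mass of the radiation, and a local decay estimate which is uniform across scales.
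\end{abstract}

\maketitle

\section{Introduction}

We consider the $L^2$-critical nonlinear Schr\"odinger equation with the delta potential
\begin{equation}\label{nls}
i\partial_tu+\partial_x^2u+\mu\delta u+|u|^4u=0,\qquad u(0)=u_0\in H^1(\R),
\end{equation}
where $\delta$ is the Dirac mass at $x=0$. It models a self-focusing medium with a point defect. As in \cite{TX}, radial means even. We use the following local theory, see \cite{Ca,FOO}.

\begin{proposition}
For each $u_0\in H^1(\R)$, \eqref{nls} has a unique maximal solution in $C_tH^1\cap C^1_tH^{-1}$. It continues as long as $\|\partial_xu\|_2$ stays bounded, and it conserves $\|u\|_2$ and
$$E(u)=\tfrac12\|\partial_xu\|_2^2-\tfrac\mu2|u(0)|^2-\tfrac16\|u\|_6^6 .$$
\end{proposition}

\subsection{The case $\mu=0$}
Let $Q(y)=3^{1/4}\sech^{1/2}(2y)$, so that $Q''-Q+Q^5=0$. Weinstein's inequality \cite{We83} reads
\begin{equation}\label{GN}
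E_{\rm crit}(u):=\tfrac12\|\partial_xu\|_2^2-\tfrac16\|u\|_6^6\ \ge\ \tfrac12\|\partial_xu\|_2^2\Big(1-\frac{\|u\|_2^4}{\|Q\|_2^4}\Big).
\end{equation}
For $\mu=0$, all solutions with $\|u_0\|_2<\|Q\|_2$ scatter \cite{Do}. At the mass of $Q$, the pseudo-conformal and Galilean symmetries give exact solutions with modulus
$$Q_{\lambda,z}(x)=\lambda^{-1/2}Q\Big(\frac{x-z}{\lambda}\Big),$$
where $(\lambda(t),z(t))$ is any uniform rectilinear motion. They contain all the minimal mass blow-up solutions in $H^1$ \cite{Me}.

\subsection{The attractive potential case $\mu>0$}
From now on $\mu>0$ is fixed. Solutions with $\|u_0\|_2<\|Q\|_2$ are still global, but they need not scatter. There is a branch of orbitally stable standing waves \cite{FOO}, whose mass increases to $\|Q\|_2^2$ while their energy tends to $-\infty$. Small solutions converge locally to a standing wave \cite{CM19,MMS}. At the mass of $Q$, Tang and Xu \cite{TX} constructed for each energy a radial solution which blows up with $\|\partial_xu(t)\|_2\approx|t|^{-2/3}$, following \cite{LMR,RS}.

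These are particular solutions. Our purpose is to describe all the solutions in the region where $\|u_0\|_2\le\|Q\|_2$ and $E\ll0$. Put
$$a=\frac{\|yQ\|_2^2}{4}=\frac{\sqrt3\pi^3}{128},\qquad b=\frac{\|Q\|_2^2}{4}=\frac{\sqrt3\pi}{8},\qquad k=\frac{\sqrt3\mu}{2},\qquad\beta=\frac ka=\frac{64\mu}{\pi^3}.$$
For a parameter $\kappa$, consider the system
\begin{equation}\label{kep}
a\ddot\lambda=-\partial_\lambda U_\kappa,\qquad b\ddot z=-\partial_zU_\kappa,\qquad U_\kappa(\lambda,z)=\frac{\kappa}{2\lambda^2}-\frac k\lambda\sech\frac{2z}{\lambda},
\end{equation}
with energy $H_\kappa=\frac a2\dot\lambda^2+\frac b2\dot z^2+U_\kappa$. For $z=0$, this is the equation of the radius in the Kepler problem, and $\kappa/a$ is the square of the angular momentum. Its bounded orbits are rescalings of the $2\pi$-periodic functions
$$r_\ecc(\tau)=1-\ecc\cos\vartheta,\qquad\tau=\vartheta-\ecc\sin\vartheta,\qquad0\le\ecc\le1 .$$
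We write $E=E(u_0)$, and $d=\|Q\|_2^2-\|u_0\|_2^2$ for the mass deficit.

\begin{theorem}\label{thm1}
There are $E_0,c,C>0$ with the following property. Let $u$ be a radial solution of \eqref{nls} with $\|u_0\|_2\le\|Q\|_2$ and $E\le-E_0$. There are $C^1$ functions $\lambda(t)>0$ and $\gamma(t)$ such that, on the whole lifespan,
\begin{equation}\label{close1}
\big\|\lambda^{1/2}e^{-i\gamma}u(t,\lambda\,\cdot)-Q\big\|_{H^1}\le C|E|^{-1/2}.
\end{equation}
Moreover there are constants $E_*\le E$ and $d_*\ge d$, defining
\begin{equation}\label{elements}
\lambda_*=\frac{k}{2|E_*|},\qquad \ecc^2=\Big(1-\frac{2d_*|E_*|}{k^2}\Big)_+,\qquad T_*^2=\frac{4\pi^2}{\beta}\lambda_*^3,
\end{equation}
such that the following holds. Let $I\ni0$ be a compact interval in the lifespan with
\begin{equation}\label{alpha}
|I|\le\exp(c\sqrt{|E|}),\qquad\alpha:=|E|^{-1/2}\log\Big(2+\frac{\sup_I\|\partial_xu\|_2}{|E|}\Big)\le c .
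\end{equation}
Then for each $t_0\in I$ there is $t_1\in\R$ with
\begin{equation}\label{ellipse}
\Big|\frac{\lambda(t)}{\lambda_*}-r_\ecc\Big(\frac{2\pi(t-t_1)}{T_*}\Big)\Big|\le C\sqrt\alpha\qquad\text{for }t\in I,\ |t-t_0|\le T_* .
\end{equation}
\end{theorem}

The ellipse is the same for all $t_0$; only the phase $t_1$ may drift. If $d>0$, then $\|\partial_xu\|_2\le C/d$ for all times, so that $\alpha$ is bounded in terms of the data. Without symmetry we have the following result.

\begin{theorem}\label{thm2}
For all $\eta,T>0$ there are $E_0,c,C>0$ with the following property. Let $u$ be any $H^1$ solution of \eqref{nls} with $E\le-E_0$ and $d\ge\eta/|E|$. There are $C^1$ functions $\lambda,z,\gamma$ on $\R$ such that
$$\big\|\lambda^{1/2}e^{-i\gamma}u(t,z+\lambda\,\cdot)-Q\big\|_{H^1}\le C|E|^{-1/2},\qquad C^{-1}\le|E|\lambda\le C,\qquad|z|\le C\lambda .$$
Moreover there are constants $E_*\le E$ and $d_*\ge d$ such that, for each $|t_0|\le\exp(c\sqrt{|E|})$, some solution $(\bar\lambda,\bar z)$ of \eqref{kep} with $\kappa=d_*$ and $|H_{d_*}-E_*|\le C|E|^{1/2}$ satisfies
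$$|\lambda(t)-\bar\lambda(t)|+|z(t)-\bar z(t)|\le C|E|^{-3/2}\qquad\text{for }|t-t_0|\le T|E|^{-3/2}.$$
\end{theorem}

Here $|E|^{-1}$ is the size of the orbit and $|E|^{-3/2}$ is its time scale, so the relative error is $|E|^{-1/2}$. All eccentricities below one occur, already for multiples of the ground state.

\begin{corollary}\label{cor}
Let $0\le\ecc_0<1$, $d=(1-\ecc_0)k\lambda_0$ and $u_0=(1-d/\|Q\|_2^2)^{1/2}Q_{\lambda_0,0}$. There is $c>0$ such that, as $\lambda_0\to0$, on every subinterval of $\{|t|\le\exp(c/\sqrt{\lambda_0})\}$ of length $4\pi(\lambda_0^3/\beta)^{1/2}$,
$$\min_t\|\partial_xu\|_2=(1+o(1))\frac{\|Q'\|_2}{\lambda_0},\qquad\max_t\|\partial_xu\|_2=(1+o(1))\,\frac{1+\ecc_0}{1-\ecc_0}\,\frac{\|Q'\|_2}{\lambda_0}.$$
\end{corollary}

\begin{remark}
We make some comments on these results.
\begin{enumerate}
\item Blow-up speed. For $\ecc=1$ the orbit is a collision, near which $\lambda\sim(9\beta/2)^{1/3}|t|^{2/3}$. This is the law of \cite{TX}, with the same constant. The standing waves correspond to $\ecc=0$.
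\item Radiation. The conservation laws allow the radiation to carry a mass of order $\lambda$ and an energy of order $1/\lambda$. These are the orders of the terms in \eqref{kep}, so radiation cannot be neglected. Its only effect is to replace $(d,E)$ by $(d_*,E_*)$, which we compute from $u_0$ in Section \ref{s:corr}.
\item Anisotropy. The potential in \eqref{kep} is not central. Near the circular orbit, $z$ oscillates $\pi/2$ times as fast as $\lambda$.
\item What is not proved. One expects that radiation eventually damps the oscillations, so that the solution converges locally to a standing wave. We do not prove this. Our results show that, for eccentricities bounded away from zero, it cannot happen before an exponentially long time. We expect the exponent $\sqrt{|E|}$ to be optimal, but we do not prove this either.
\end{enumerate}
\end{remark}

Reduced equations for perturbations of the critical NLS, and the focusing--defocusing cycles which they predict, were derived formally by Malkin \cite{Ma} and by Fibich and Papanicolaou \cite{FP}. Finite-dimensional models for a soliton and a point defect were studied in \cite{GHW}. On the rigorous side, Newton's law for the center of a stable soliton was obtained in \cite{FGJS}, and in \cite{HZ} for the delta potential. Cuccagna and Maeda \cite{CM20} constructed small oscillations, lasting a long time, near a ground state of minimal mass. The result closest in spirit to ours is due to Bambusi and Maspero \cite{BM}. In three dimensions, and under spectral assumptions, they prove that the mechanical energy of a stable soliton in a weak potential is frozen for times longer than any power of the small parameter. In our problem the soliton of the unperturbed equation is degenerate, and its width changes by arbitrarily large factors. To our knowledge, no description of all the solutions in this region was known, even for one revolution.

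The proof has three ingredients. The first is a refined profile in the spirit of \cite{RS,LMR,TX}. We carry it to about $\sqrt{|E|}$ terms by Neishtadt's iteration \cite{Ne} (see \cite{KW} for slow manifolds of PDEs). The second is a quadratic correction of the mass of the radiation, which is exactly conserved by the linearized flow. It rests on the comparison of spectral projections due to Buslaev and Perelman \cite{BP}. The third is a local decay estimate. We use the virial weight of Kowalczyk, Martel and Mu\~noz \cite{KMM} and, as in \cite{CM25}, we control its local errors by a linear estimate. Here that estimate is a compactness inequality applied on short time windows. The resulting bound depends only on the endpoints of the time interval. This is what allows us to sum over exponentially many near-collapses.

\subsection{Notation}
Let $(f,g)=\mathrm{Re}\int f\bar g$, also used for the $H^{-1}$--$H^1$ pairing, and let $\Lambda=\frac12+y\partial_y$. The linearized operator is $Lf=L_+\mathrm{Re}f+iL_-\mathrm{Im}f$, where
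$$L_+=-\partial_y^2+1-5Q^4,\qquad L_-=-\partial_y^2+1-Q^4 .$$
With $\rho$ the even solution of $L_+\rho=y^2Q$, we have
\begin{equation}\label{alg}
L_-Q=L_+Q'=0,\quad L_+\Lambda Q=-2Q,\quad L_-(yQ)=-2Q',\quad L_-(y^2Q)=-4\Lambda Q .
\end{equation}
Set $\cZ=\mathrm{span}_\R\{iQ,\Lambda Q,Q',iy^2Q,iyQ,\rho\}$. For $\vec f=(f,\bar f)$ and $J=\mathrm{diag}(1,-1)$, the equation $i\partial_tf=Lf$ becomes $i\partial_t\vec f=\cH\vec f$, with
$$\cH=J(1-\partial_y^2)+\mathsf V,\qquad\mathsf V=-Q^4\begin{pmatrix}3&2\\-2&-3\end{pmatrix}.$$
We use two known facts.
\begin{itemize}
\item[(F1)] (\cite{We85}) The space $\cZ$ is the generalized kernel of $iL$, and the form $(if,g)$ is nondegenerate on it. The operator $L_+$ is $H^1$-coercive on $\{Q,yQ,y^2Q\}^\perp$, and $L_-$ is $H^1$-coercive on $Q^\perp$ and on $\rho^\perp$.
\item[(F2)] (\cite{Pe}, see also \cite{KS}) The spectrum of $\cH$ is $\{0\}\cup(-\infty,-1]\cup[1,\infty)$, and $0$ is its only eigenvalue. The equations $\cH F=\pm F$ have no nonzero bounded solution.
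\end{itemize}
Since $\mathsf V$ decays exponentially, solutions of $\cH F=\nu F$ are asymptotic to free ones. Thus (F2) gives
\begin{equation}\label{nores}
\nu\in\R\setminus\{0\},\quad\cH F=\nu F,\quad F'\in L^2\qquad\Longrightarrow\qquad F=0 .
\end{equation}

\emph{Normalized units.} The map $u\mapsto\lambda_0^{1/2}u(\lambda_0^2t,\lambda_0x)$ changes $\mu$ into $\mu\lambda_0$. An estimate holds \emph{in normalized units}, at a given point or time, if it holds after this rescaling with $\lambda_0$ equal to the current value of $\lambda$. We then put $\sigma=\sqrt{\lambda_0}$, so that $\lambda=1$ and the potential is $\mu\sigma^2\delta$. The number $\lambda_0$ is frozen when we differentiate. In these units $y=x-z$, and $Q$, $L$, $\cZ$ are centered at $z$. We use the norms
$$\|f\|_Y=\|\cosh(\tfrac x2)f\|_{H^1},\qquad\|f\|_{Y^{-1}}=\|\cosh(\tfrac x2)f\|_{H^{-1}},\qquad\|f\|_\loc=\sup_xe^{-|x|/8}|f(x)| ,$$
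always computed in normalized units. Finally,
$$S'_\omega(w)=-\partial_x^2w-\mu\delta w-|w|^4w+\omega w .$$

\smallskip
This paper is organized as follows. In Section \ref{s:prof} we construct the refined profile. In Section \ref{s:unif} we prove the uniform estimates. In Section \ref{s:proof} we deduce the main results. Appendix \ref{app} contains the proofs of two lemmas on the linearized operator.

\section{Construction of the refined profile}\label{s:prof}

\subsection{Refined profile}
The parameters are $\Gamma=(\lambda,z,p,v,\kappa)$. Here $p$ and $v$ stand for $\dot\lambda$ and $\dot z$, and $\kappa$ is the mass deficit of the profile. Under the rescaling above, $p$ and $v$ are multiplied by $\lambda_0$, and $\kappa$ is unchanged. We write $D$ for the differential in $\Gamma$, and set
$$\theta=\frac{p(x-z)^2}{4\lambda}+\frac{v(x-z)}2,\qquad H_\kappa(\Gamma)=\frac a2p^2+\frac b2v^2+U_\kappa(\lambda,z),$$
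$$\mathcal P=\big\{0<\lambda\le\lambda_1,\ |z|\le K_0\lambda,\ |p|+|v|\le K\lambda^{-1/2},\ |\kappa|\le K\lambda\big\}.$$
In normalized units, $p,v=O(\sigma)$ and $\kappa=O(\sigma^2)$ on $\mathcal P$. All constants may depend on $K_0$ and $K$, but not on $\lambda_1$.

\begin{proposition}\label{p:prof}
There is $c_1>0$ such that, for all small $\lambda_1$, there are smooth functions $W(\Gamma)\in H^1$, $X(\Gamma)\in\R^4\times\{0\}$ and $\omega(\Gamma)\in\R$ near $\mathcal P$ with the following properties in normalized units. Put
$$\Theta_1=\exp(-c_1/\sqrt{\lambda_1}),\qquad\Theta=\Theta_1\sigma^{20}.$$
{\rm(i) Almost invariance.} We have
\begin{equation}\label{inv}
iDW\cdot X=S'_\omega(W)+\Psi,\qquad\|W\|_2^2=\|Q\|_2^2-\kappa+\psi,
\end{equation}
where $\|\Psi\|_Y+\|D\Psi\|_Y+|\psi|+|D\psi|\lesssim\Theta$.

\noindent{\rm(ii) Shape.} The functions $W$, $DW$, $D^2W$ are bounded in $Y$, and $W=e^{i\theta}Q+O(\sigma^2)$ in $Y$. If $z=v=0$, then $W$ is radial. There is a basis $Z_0,\dots,Z_5$ of $\cZ$ such that
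$$T_0:=iW=Z_0+O(\sigma),\qquad T_j:=\partial_{\Gamma_j}W=Z_j+O(\sigma)\quad(1\le j\le5)\qquad\text{in }Y .$$
{\rm(iii) Approximate law.} We have $(X_1,X_2,\omega)=(p,v,1)+O(\sigma^2)$ and
$$aX_3=-\partial_\lambda U_\kappa+O(\sigma^3),\qquad bX_4=-\partial_zU_\kappa+O(\sigma^3),\qquad E(W)=H_\kappa(\Gamma)+O(\sigma^3).$$
\end{proposition}

\begin{proof}[Proof of {\rm(i)} and {\rm(ii)}]
{\bf Step 1: A fixed point problem.} We take
$$W=(1+i\theta)Q_{\lambda,z}+h,\qquad X=(p+\xi_1,v+\xi_2,\xi_3,\xi_4,0),\qquad\omega=\lambda^{-2}+\xi_5,$$
where $h$ is orthogonal to $yQ,y^2Q,iQ,iQ',i\Lambda Q$, rescaled and translated by $(\lambda,z)$. With the unknown $\bh=(h,\xi_1,\dots,\xi_6)$, we try to solve
\begin{equation}\label{sys}
S'_\omega(W)-iDW\cdot X+i\xi_6Q_{\lambda,z}=0,\qquad\|W\|_2^2=\|Q\|_2^2-\kappa .
\end{equation}
We work in normalized units around a base point. By \eqref{alg}, the terms of \eqref{sys} which are linear in $(p,v)$ and contain neither $\bh$ nor $\mu$ cancel. So \eqref{sys} and the orthogonality conditions take the form
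$$\mathcal B\bh=\mathcal G(\bh):=\mathcal G_0+\mathcal G_1(\bh)+iDh\cdot X .$$
At $\lambda=1$, the first component of $\mathcal B\bh$ is
$$Lh-\mu\sigma^2\delta h+i\xi_1\Lambda Q+i\xi_2Q'+\tfrac14\xi_3y^2Q+\tfrac12\xi_4yQ+\xi_5Q+i\xi_6Q ,$$
and the other six are the products of $h$ with the six functions displayed here. The term $\mathcal G_0$ is independent of $\bh$, and is $O(\sigma^2)$ in $Y^{-1}\times\R^6$. The term $\mathcal G_1$ is a polynomial in $(p,v,\bh)$ with values in $Y\times\R^6$. Each of its monomials contains $\bh$ twice, or contains $\bh$ and one of $p,v$.

For $\sigma=0$, the operator $\mathcal B:Y\times\R^6\to Y^{-1}\times\R^6$ is Fredholm of index zero, because $1-\partial_x^2$ is an isomorphism from $Y$ to $Y^{-1}$. It is injective: if $\mathcal B\bh=0$, then $(Lh,h)=0$, so $h=0$ by (F1), and then $\xi=0$. Hence $\mathcal B$ is invertible for small $\sigma$. Define
$$\bh_0=0,\qquad\bh_{j+1}=\mathcal B^{-1}\mathcal G(\bh_j).$$
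This recursion commutes with scaling, so the $\bh_j$ do not depend on the base point. It also commutes with the reflection $x\mapsto-x$. Each $\bh_j$ is a polynomial in $(p,v,\kappa)$.

{\bf Step 2: Iteration.} We complexify the real and imaginary parts of $h$ separately, and use the coordinates $(\lambda,z,p/\sigma,v/\sigma,\kappa/\sigma^2)$. Let $|\cdot|_s$ be the supremum norm on the complex $s$-neighborhood of the slice $\lambda=1$ of $\mathcal P$. For a small fixed $r$, all the coefficients above, and $\mathcal B^{-1}$, are bounded and holomorphic on the $r$-neighborhood. Thus $|\bh_1|_r\le C_0\sigma^2$.

Suppose that $|\bh|_s,|\tilde\bh|_s\le2C_0\sigma^2$. In our coordinates $X=O(\sigma)$ and $X-\tilde X=O(\sigma^{-1}|\bh-\tilde\bh|_s)$. Cauchy's inequality therefore gives, with values in $Y\times\C^6$,
\begin{equation}\label{lip}
|\mathcal G(\bh)-\mathcal G(\tilde\bh)|_{s-s'}\le\frac{C\sigma}{s'}|\bh-\tilde\bh|_s,\qquad0<s'<s\le r .
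\end{equation}
Let $\sigma_1=\sqrt{\lambda_1}$ and $n=\lfloor c/\sigma_1\rfloor$ with $c$ small. We use \eqref{lip} with $s'=r/40$ for the first ten steps, and with $s'=r/(4n)$ for the following ones. Each of the first steps contracts by $C\sigma$, and each later step by $\sigma/(4\sigma_1)\le\frac14$. By induction the iterates stay in the ball of radius $2C_0\sigma^2$, and
\begin{equation}\label{iter}
|\bh_n-\bh_{10}|_{r/2}\lesssim\sigma^{12},\qquad|\mathcal G(\bh_n)-\mathcal G(\bh_{n-1})|_{r/2}\lesssim\sigma^{12}\Big(\frac{\sigma}{4\sigma_1}\Big)^{n-11}\lesssim2^{-n}\sigma^{24}.
\end{equation}

{\bf Step 3: Conclusion.} Take $\bh=\bh_n$. Its error in \eqref{sys} is $\mathcal G(\bh_{n-1})-\mathcal G(\bh_n)$. Pair the first equation of \eqref{sys} with $iW$. Since
$$(S_\omega'(W),iW)=0,\qquad(DW\cdot X,W)=\tfrac12D\psi\cdot X,\qquad(Q,W)\approx1,$$
we find that $\xi_6$ is as small as this error. We put $i\xi_6Q_{\lambda,z}$ into $\Psi$. By Cauchy's inequality a derivative in $\Gamma$ costs at most $\sigma^{-2}$, and (i) follows.

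The polynomial $\bh_{10}$ has bounded coefficients, holomorphic in $(\lambda,z,\mu\sigma^2)$. With \eqref{iter}, this bounds the derivatives of $W$. At $p=v=\kappa=\mu\sigma^2=0$, the vectors $T_0,\dots,T_4$ are $iQ$, $-\Lambda Q$, $-Q'$, $\frac i4y^2Q$, $\frac i2yQ$. The vector $T_5$ is real and even, with $L_+T_5\in\mathrm{span}\{Q,y^2Q\}$ and $(T_5,Q)=-\frac12$. So it is a combination of $\Lambda Q$ and $\rho$, in which the coefficient of $\rho$ is not zero. This proves (ii).
\end{proof}

We extend $W$ to the normalized range $|p|,|v|,|\kappa|\le1$ by cutting off $h_n-h_{10}$ outside a neighborhood of $\mathcal P$. By \eqref{iter}, the bounds on $W,DW,D^2W$ persist, and are independent of $K$ when $\lambda_1$ is small. In this range,
\begin{equation}\label{massext}
\|W\|_2^2=\|Q\|_2^2-\kappa+O(p^2+v^2+\kappa^2+\sigma^2).
\end{equation}

\subsection{Approximate law}
\begin{proof}[Proof of Proposition \ref{p:prof} {\rm(iii)}]
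The first claim follows from $\bh=O(\sigma^2)$. Let $P=e^{i\theta}Q_{\lambda,z}$. If $\dot\lambda=p$ and $\dot z=v$, a direct computation gives
$$i\partial_tP+\partial_x^2P+|P|^4P=\Big(\frac1{\lambda^2}+\frac{v^2}4-\frac{\dot p(x-z)^2}{4\lambda}-\frac{\dot v(x-z)}2\Big)P .$$
Write $W=P+g$. Then $g=O(\sigma^2)$ and $Dg\cdot X=O(\sigma^3)$ in $Y$. So the real part of \eqref{inv} and the mass identity give
$$L_+\mathrm{Re}\,g+\Big(\xi_5-\frac{v^2}4+\frac{X_3}4y^2+\frac{X_4}2y\Big)Q=\mu\sigma^2\delta Q+O(\sigma^3),\qquad2(g,Q)=-\kappa+O(\sigma^3).$$
We test the first identity against $\Lambda Q$ and $Q'$. We use \eqref{alg}, $(y^2Q,\Lambda Q)=-4a$ and $(yQ,Q')=-2b$. The result is
$$aX_3=\kappa-\mu\sigma^2(Q\Lambda Q)(z)+O(\sigma^3),\qquad bX_4=\mu\sigma^2(QQ')(z)+O(\sigma^3).$$
These are the stated equations, since $k\sech(2y)=\frac\mu2Q^2(y)$. Finally $E'(P)=-Q+O(\sigma)$ in $H^{-1}$. Hence $E(W)=E(P)+\frac\kappa2+O(\sigma^3)$, where
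$$E(P)=\tfrac12\|\theta_xQ\|_2^2-\tfrac12\mu\sigma^2Q(z)^2=H_0(\Gamma).\qedhere$$
\end{proof}

\section{Uniform estimates}\label{s:unif}

In this section $u$ satisfies the assumptions of Theorem \ref{thm1} or of Theorem \ref{thm2}, and $E_0$ is large. We take $\lambda_1=C_2/|E|$, with $C_2$ given by the next lemma.

\subsection{Modulation equations}
\begin{lemma}\label{l:dec}
There are $C_2,K_0,K$, and $C^1$ functions $\gamma(t)$ and $\Gamma(t)\in\mathcal P$ on the lifespan of $u$, such that
\begin{equation}\label{dec}
u=e^{i\gamma}\big(W(\Gamma)+\eps\big),\qquad(i\eps,T_j)=0\quad(0\le j\le5).
\end{equation}
In normalized units $\|\eps\|_{H^1}\lesssim\sigma$. Moreover $d\lesssim\lambda\le\lambda_1$, and $z=v=0$ if $u$ is radial.
\end{lemma}

\begin{proof}
Fix a time and let $\tilde\lambda=\|Q'\|_2/\|\partial_xu\|_2$. By \eqref{GN},
\begin{equation}\label{var}
0\le E_{\rm crit}(u)=E+\tfrac\mu2|u(0)|^2\le E+C/\tilde\lambda .
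\end{equation}
Hence $\tilde\lambda\lesssim1/|E|$ and $\tilde\lambda^2E_{\rm crit}(u)\lesssim\tilde\lambda$. Then \eqref{GN} gives $d\lesssim\tilde\lambda$.

By the variational characterization of $Q$ and concentration compactness \cite{We83,Ca}, $u$ is close to $Q$ up to scaling, translation and phase. We choose these three parameters so that, in normalized units, $e^{-i\gamma}u=Q+f$ with $f$ small and orthogonal to $yQ,y^2Q,iQ$. Then $2(f,Q)=-d-\|f\|_2^2$ and
$$\tfrac12(Lf,f)+O(\|f\|_{H^1}^3)=E_{\rm crit}(Q+f)-\tfrac d2\lesssim\sigma^2 .$$
By (F1), $\|f\|_{H^1}\lesssim\sigma$.

If $u$ is radial, then $z=0$ by the uniqueness of these parameters. Otherwise \eqref{var} gives, in the original units,
$$|E|\lesssim|u(0)|^2\lesssim\lambda^{-1}Q^2(z/\lambda)+1 .$$
Since $\lambda|E|\gtrsim d|E|\ge\eta$, we get a bound on $|z|/\lambda$, which fixes $K_0$.

Now apply the implicit function theorem to the six conditions in \eqref{dec}, starting from $p=v=\kappa=0$. Their Jacobian is $-(iZ_l,Z_j)+O(\sigma)$, which is invertible by (F1). We obtain a locally unique solution with $p,v,\kappa,\|\eps\|_{H^1}=O(\sigma)$ in normalized units. The condition $j=0$ says that $(\eps,W)=0$, so
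\begin{equation}\label{mass}
\|W\|_2^2=\|Q\|_2^2-d-\|\eps\|_2^2 .
\end{equation}
By \eqref{massext}, $\kappa=O(\sigma^2)$. None of these constants depends on $K$, so $\Gamma\in\mathcal P$ for $K$ large. Uniqueness gives $z=v=0$ in the radial case. The parameters are $C^1$ because $u\in C^1_tH^{-1}$.
\end{proof}

Let $\Mod=(m_0,\dots,m_5)=(\dot\gamma-\omega,\ \dot\Gamma-X)$. By \eqref{inv},
\begin{equation}\label{eqeps}
i\partial_t\eps=S'_\omega(W+\eps)-S'_\omega(W)+m_0\eps-i\sum_{j=0}^5m_jT_j-\Psi .
\end{equation}

\begin{lemma}\label{l:mod}
In normalized units, $|\Mod|\lesssim\|\eps\|_\loc^2+\Theta$.
\end{lemma}

\begin{proof}
Let $L_W$ be the differential of $S'_\omega$ at $W$. We differentiate $(i\eps,T_j)=0$ and use \eqref{eqeps}:
$$\sum_lm_l(iT_l,T_j)=\big(\eps,\ L_WT_j-iDT_j\cdot X\big)+O\big(\|\eps\|_\loc^2+\sigma|\Mod|+\Theta\big).$$
For $j\ge1$, differentiating \eqref{inv} gives
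$$L_WT_j-iDT_j\cdot X=iDW\cdot\partial_jX-(\partial_j\omega)W-\partial_j\Psi .$$
For $j=0$, the phase invariance gives $L_WT_0-iDT_0\cdot X=-i\Psi$. By \eqref{dec}, the term linear in $\eps$ is therefore $O(\Theta)$. The matrix on the left is invertible.
\end{proof}

We record two forms of \eqref{eqeps}, in normalized units:
\begin{align}
i\partial_t\eps&=-\partial_x^2\eps+\big(\omega+m_0-\mu\sigma^2\delta-|\eps|^4\big)\eps+G_1,&|G_1|&\lesssim e^{-|x|/2}\big(|\eps|+|\Mod|+\Theta\big),\label{form1}\\
i\partial_t\eps&=L\eps+\big(\omega-1+m_0-\mu\sigma^2\delta-|\eps|^4\big)\eps+G_2,&|G_2|&\lesssim e^{-|x|/2}\big(\sigma|\eps|+|\Mod|+\Theta\big).\label{form2}
\end{align}

\subsection{The corrected mass and energy}\label{s:corr}
By \eqref{mass}, $\kappa=d+\|\eps\|_2^2+\psi$. The linearized flow does not conserve $\|\eps\|_2^2$, so $\kappa$ fluctuates at its own order. The following lemma, proved in Appendix \ref{app}, removes these fluctuations. For a bilinear form $B$ we write $B(f)=B(f,f)$.

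\begin{lemma}\label{l:N}
There is a real symmetric bilinear form $\cK$ with
\begin{equation}\label{Kbound}
|\cK(f,g)|\lesssim\|\sech(\tfrac y2)f\|_2\,\|\sech(\tfrac y2)g\|_{H^{-1}},
\end{equation}
such that $N(f,g)=(f,g)+\cK(f,g)$ satisfies, for all $f\in H^1$,
\begin{gather}
N(f)\ge0,\qquad N(f,iLf)=0,\label{Ncons}\\
\|f'\|_2^2+\|f\|_\loc^2\lesssim(Lf,f)-N(f)+C\sum_j(if,Z_j)^2 .\label{hardy}
\end{gather}
\end{lemma}

We apply $\cK$ and $N$ to $\lambda^{1/2}\eps(z+\lambda\,\cdot)$, and denote the results by $\cK(\eps)$ and $N(\eps)$. In the original units, define
$$d_c=\kappa+\cK(\eps)=d+N(\eps)+\psi,\qquad E_c=E(W)+\frac{\cK(\eps)}{2\lambda^2},\qquad\mathcal D=\frac{\|\eps\|_\loc^2}{\lambda^3}.$$
The constants in the theorems are
\begin{equation}\label{stars}
d_*=d+N(\eps(0))\ge d,\qquad E_*=\min\big(E_c(0),E\big).
\end{equation}

\begin{lemma}\label{l:dc}
In the original units,
\begin{gather}
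|\dot d_c|\lesssim\lambda^{3/2}\mathcal D+\lambda^{-2}\Theta,\qquad|\dot E_c|\lesssim\lambda^{-1/2}\mathcal D+\lambda^{-4}\Theta,\label{dots}\\
E_c\le E+1,\qquad\|\partial_x\eps\|_2^2+\lambda^{-2}\|\eps\|_\loc^2\lesssim|E_c|\lesssim\lambda^{-1},\label{Erad}
\end{gather}
and
\begin{equation}\label{ode}
\begin{gathered}
\dot\lambda=p+O(1),\qquad\dot z=v+O(1),\qquad E_c=H_{d_c}(\Gamma)+O(\lambda^{-1/2}),\\
|a\dot p+\partial_\lambda U_{d_c}|+|b\dot v+\partial_zU_{d_c}|\lesssim\lambda^{-3/2}+\mathcal D .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
We compute in normalized units. The estimates \eqref{ode} follow from Proposition \ref{p:prof} (iii), Lemma \ref{l:mod} and $|\cK(\eps)|\lesssim\|\eps\|_\loc^2\lesssim\sigma^2$.

We differentiate $N(\eps)$ using \eqref{form2}. The term $L\eps$ contributes nothing, by \eqref{Ncons}. The second term of \eqref{form2} is a real multiple of $\eps$. So it does not contribute to $\|\eps\|_2^2$, and it contributes $O(\sigma^2\|\eps\|_\loc^2)$ to $\cK(\eps)$, by \eqref{Kbound}. The term $G_2$ contributes $O(\sigma\|\eps\|_\loc^2+\Theta)$. The variation of $(\lambda,z)$ gives $O(\sigma)\cK(\eps,\Lambda\eps)$ and $O(\sigma)\cK(\eps,\partial_x\eps)$, which obey the same bound. Hence
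\begin{equation}\label{dN}
|\dot d_c|\lesssim\sigma\|\eps\|_\loc^2+\Theta .
\end{equation}
Next, since $(iDW\cdot X,DW\cdot X)=0$ and $|X|\lesssim\sigma$, \eqref{inv} gives
$$\frac d{dt}E(W)=\big(S'_\omega(W),\dot W\big)-\frac\omega2\frac d{dt}\|W\|_2^2=\frac\omega2\dot\kappa+O(\sigma|\Mod|+\Theta).$$
As $\dot\kappa=m_5$ and $\omega=1+O(\sigma^2)$, we obtain $\dot E_c=\frac12\dot d_c+O(\sigma\|\eps\|_\loc^2+\Theta)$. With \eqref{dN}, this proves \eqref{dots}.

Finally, we expand the energy around $W$. By \eqref{inv} and \eqref{dec}, $(S'_\omega(W),\eps)=O(\Theta)$ and $(W,\eps)=0$. Also $\|\eps\|_6^6\lesssim\sigma^4\|\partial_x\eps\|_2^2$. Hence
\begin{equation}\label{Eexp}
E-E_c=\tfrac12\big[(L\eps,\eps)-N(\eps)\big]+O\big(\sigma\|\partial_x\eps\|_2^2+\sigma\|\eps\|_\loc^2+\Theta\big).
\end{equation}
By \eqref{dec}, $|(i\eps,Z_j)|\lesssim\sigma\|\eps\|_\loc$. So \eqref{hardy} gives, in the original units,
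$$\|\partial_x\eps\|_2^2+\lambda^{-2}\|\eps\|_\loc^2\lesssim E-E_c+1 .$$
Since $E\le-1$, and $|E_c|\lesssim1/\lambda$ by \eqref{ode}, this proves \eqref{Erad}.
\end{proof}

\subsection{The monotonicity formula}
Fix an even $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $A$ large, following \cite{KMM}, set
$$\zeta(y)=\exp\Big(-\frac{(1-\chi(y))|y|}A\Big),\qquad\phi(y)=\int_0^y\zeta^2 ,$$
and for a length $\ell$,
$$g_\ell=\zeta(x/\ell)\,\eps,\qquad\cV_\ell=\mathrm{Im}\int\phi(x/\ell)\,\partial_x\eps\,\bar\eps\,dx .$$
We use one moving length and one fixed length:
$$\cV=\cV_{\lambda(t)}+\cV_{4\lambda_1},\qquad\mathcal F=\lambda^{-1}\|\partial_xg_\lambda\|_2^2 .$$

\begin{lemma}\label{l:vir}
There is $C_1$, independent of $A$, such that for $A$ large and $E_0\ge E_0(A)$,
$$\dot\cV\ge\tfrac12\mathcal F-C_1\mathcal D-C_1\lambda^{-3}\Theta^2 .$$
\end{lemma}

\begin{proof}
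We use normalized units. The two lengths are now $\ell=1$ and $\ell=\ell_1:=4\lambda_1/\sigma^2\ge4$. Put $\phi_\ell=\phi(x/\ell)$, $\zeta_\ell=\zeta(x/\ell)$ and $g=g_\ell$. Since $\phi_\ell(0)=0$, the local virial identity for \eqref{form1} reads
\begin{align*}
\dot\cV_\ell={}&\frac2\ell\|g'\|_2^2+\frac1\ell\int(\log\zeta_\ell)''|g|^2-\frac{\mu\sigma^2}\ell|\eps(0)|^2-\frac2{3\ell}\int\zeta_\ell^2|\eps|^6\\
&+\big(G_1,\ 2\phi_\ell\partial_x\eps+\phi_\ell'\eps\big)-\frac{\dot\ell}{\ell^2}\,\mathrm{Im}\int xg'\bar g .
\end{align*}
It is obtained by integration by parts in the domain of $-\partial_x^2-\mu\delta$. It extends to $H^1$ solutions by regularization, as $G_1\in L^2$. We shall use repeatedly that
\begin{equation}\label{gpt}
|g(x)|\le\|\eps\|_\loc+|x|^{1/2}\|g'\|_2 .
\end{equation}

Since $|(\log\zeta_\ell)''|\lesssim A^{-1}\ell^{-2}\mathbf 1_{|x|\le2\ell}$, the second term is $O\big(A^{-1}\ell^{-1}(\|g'\|_2^2+\|\eps\|_\loc^2)\big)$.

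For the sextic term we argue as in \cite{KMM}. Let $B=A\ell$ and $\mathcal I=\int e^{4|x|/B}|g|^6\approx\int\zeta_\ell^2|\eps|^6$. Integration by parts on each half-line gives
$$\mathcal I\lesssim B\int e^{4|x|/B}|g|^5|g'|\lesssim B\|\eps\|_\infty^2\,\mathcal I^{1/2}\|g'\|_2 .$$
Hence $\mathcal I\lesssim A^2\ell^2\sigma^4\|g'\|_2^2\lesssim A^2\lambda_1^2\|g'\|_2^2$.

As $|\phi_\ell|\le|x|/\ell$, the term with $G_1$ is $O\big(\ell^{-1}(\|\eps\|_\loc+\Theta)(\|g'\|_2+\|\eps\|_\loc)\big)$, uniformly in $A$. Altogether, with $C$ independent of $A$,
\begin{equation}\label{vir1}
\dot\cV_\ell\ge\ell^{-1}\big(\|g_\ell'\|_2^2-C\|\eps\|_\loc^2-C\Theta^2\big)-|\dot\ell|\ell^{-2}\|g_\ell'\|_2\|xg_\ell\|_2 .
\end{equation}

The last term is present only for the moving length, for which $|\dot\ell|\lesssim\sigma$. On $|x|\le\sigma^{-1/4}$ we apply \eqref{gpt} to $g_1$. On the complement we use $|g_1|\lesssim e^{-|x|/(2A)}|g_{\ell_1}|$, and apply \eqref{gpt} to $g_{\ell_1}$. This gives
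$$\sigma\|g_1'\|_2\|xg_1\|_2\le C_A\sigma^{1/2}\big(\|g_1'\|_2^2+\|\eps\|_\loc^2\big)+C_A\sigma^3\|g_1'\|_2\|g_{\ell_1}'\|_2 .$$
Since $\ell_1^{-1}\ge\sigma^2$, we conclude by adding the two inequalities \eqref{vir1}.
\end{proof}

To absorb the local error we use the following inequality, proved in Appendix \ref{app}.

\begin{lemma}\label{l:res}
Let $R_0\ge1$ and $\eta'>0$. For all sufficiently large $R$, all $\nu\in\R$ and all $F\in H^1((-R,R);\C^2)$,
$$\|F\|_{L^2(-R_0,R_0)}\le\eta'\|F'\|_{L^2(-R,R)}+R\|(\cH-\nu)F\|_{H^{-1}(-R,R)}+R\sum_j\Big|\int_{-R}^RJF\cdot\overline{\vec Z_j}\Big| .$$
\end{lemma}

\begin{proposition}\label{p:decay}
Let $[t',t'']$ be an interval in the lifespan on which $|E_c|\le\mathcal E$. Then
$$\int_{t'}^{t''}\mathcal D\,dt\lesssim\big(\lambda(t')^{1/2}+\lambda(t'')^{1/2}\big)\mathcal E^{1/2}+\int_{t'}^{t''}\lambda^{-3}\Theta^2\,dt .$$
\end{proposition}

\begin{proof}
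Call the right-hand side $\mathcal R$. We choose the constants in the order $\eta_1,R_0,R,A,\tau,E_0$.

{\bf Step 1: One window.} Let $\eta_1>0$ be small. By \eqref{gpt} for large $|x|$, and by interpolation on a bounded interval, there are $R_0$ and $C_{\eta_1}$, independent of $A$, such that
\begin{equation}\label{locint}
\|\eps\|_\loc\le\eta_1\|g_1'\|_2+C_{\eta_1}\|\eps\|_{L^2(|y|\le R_0/2)}
\end{equation}
in normalized units.

Fix a time $t_j$, normalize at $t_j$, and freeze $\cH$ and $y$ there. Let $\mathcal J$ be the time interval $|t-t_j|\le2\tau$ in these units. On $\mathcal J$, the parameters $(\lambda,z)$ move by $O(\sigma\tau)$. On the spatial interval $|y|<R$, by \eqref{form2}, Lemma \ref{l:mod} and \eqref{dec},
\begin{gather*}
\|(i\partial_t-\cH)\vec\eps\,\|_{H^{-1}}\le C_R(\sigma\tau\|\eps\|_\loc+\Theta),\qquad\|\vec\eps\,\|_{H^{-1}}\le C_R\|\eps\|_\loc,\\
\Big|\int_{-R}^RJ\vec\eps\cdot\overline{\vec Z_l}\Big|\lesssim(e^{-R/2}+\sigma\tau)\|\eps\|_\loc,\qquad\|\partial_x\eps\|_{L^2}\le2\|\partial_xg_\lambda\|_2+C_RA^{-1}\|\eps\|_\loc .
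\end{gather*}
Apply Lemma \ref{l:res}, with $\eta'=\eta_1/C_{\eta_1}$, to the Fourier transform in time of $\chi((t-t_j)/\tau)\,\vec\eps$. Then square and integrate in $\nu$. By Plancherel's theorem and \eqref{locint},
\begin{equation}\label{window}
\int_{|t-t_j|\le\tau}\|\eps\|_\loc^2\le C\eta_1^2\int_{\mathcal J}\|\partial_xg_\lambda\|_2^2+\eta_2\int_{\mathcal J}\|\eps\|_\loc^2+C_R\int_{\mathcal J}\Theta^2 .
\end{equation}
Here $C$ is an absolute constant, and
$$\eta_2\lesssim_{\eta_1}R^2e^{-R}+C_R(A^{-2}+\tau^{-2}+\sigma^2\tau^2),$$
which can be made as small as we like.

{\bf Step 2: Summation.} In the original units take $t_{j+1}=t_j+\tau\lambda(t_j)^2$. The windows have bounded overlap. Those contained in $[t',t'']$ cover it, apart from two end pieces of normalized length $O(\tau)$. By \eqref{Erad} and $\|\eps\|_\loc\lesssim\lambda^{1/2}$, we have $\lambda^2\mathcal D\lesssim(\lambda\mathcal E)^{1/2}$. So the end pieces contribute $O(\mathcal R)$ to $\int\mathcal D$. Summing \eqref{window} and absorbing the term with $\eta_2$, we obtain
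$$\int_{t'}^{t''}\mathcal D\le C\eta_1^2\int_{t'}^{t''}\mathcal F+C'\mathcal R .$$
On the other hand, $|\cV|\lesssim A\|\eps\|_2\|\partial_x\eps\|_2\lesssim A(\lambda\mathcal E)^{1/2}$. Hence Lemma \ref{l:vir} gives
$$\int_{t'}^{t''}\mathcal F\le2C_1\int_{t'}^{t''}\mathcal D+C'\mathcal R .$$
It suffices to have chosen $2CC_1\eta_1^2\le\frac12$.
\end{proof}

\subsection{Conservation of the Kepler elements}
\begin{proposition}\label{p:unif}
Let $I\ni0$ be a compact interval in the lifespan which satisfies \eqref{alpha}, with $c$ small. Then on $I$,
\begin{equation}\label{unif}
|E_c-E_*|\lesssim\alpha|E_*|,\qquad|d_c-d_*|\lesssim|E_*|^{-3/2},\qquad\lambda\lesssim|E_*|^{-1},\qquad\int_I\mathcal D\,dt\lesssim1 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal E=\max_I|E_c|$, so that $\mathcal E\ge|E|/2$ by \eqref{Erad}. Recall that $\lambda\approx\|\partial_xu\|_2^{-1}$ and $\lambda_1=C_2/|E|$. For $c$ small, \eqref{alpha} gives $|I|\le\Theta_1^{-1/2}$ and $\min_I\lambda\ge\Theta_1$. Also $\lambda$ meets $O(\alpha|E|^{1/2})$ dyadic intervals $[2^{-j-1},2^{-j}]$ as $t$ runs over $I$.

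For each of these intervals, apply Proposition \ref{p:decay} between the \emph{first} and the \emph{last} time at which $\lambda$ belongs to it. This gives
$$\int_{\{t\in I:\ 2^{-j-1}\le\lambda\le2^{-j}\}}\lambda^{-1/2}\mathcal D\,dt\lesssim2^{j/2}\big(2^{-j/2}\mathcal E^{1/2}+\Theta_1\big)\lesssim\mathcal E^{1/2},$$
however many times the solution returns to that scale. We sum over $j$ and use \eqref{dots}, with $\Theta=\Theta_1\lambda^{10}$:
$$\int_I|\dot E_c|\,dt\lesssim\alpha|E|^{1/2}\mathcal E^{1/2}+1\lesssim\alpha\mathcal E .$$
As $|E_c(0)-E_*|\le1$ and $\alpha\le c$, we get $\mathcal E\approx|E_*|$ and the first estimate. The third follows from \eqref{Erad}. The fourth then follows from Proposition \ref{p:decay} on $I$. Finally, \eqref{dots} gives
$$\int_I|\dot d_c|\,dt\lesssim|E_*|^{-3/2},$$
and $d_c(0)=d_*+O(\Theta)$.
\end{proof}

\section{Proof of the main results}\label{s:proof}

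\begin{proof}[Proof of Theorem \ref{thm1}]
The estimate \eqref{close1} follows from Lemma \ref{l:dec}. Define $d_*,E_*$ by \eqref{stars}, and $\lambda_*,\ecc,T_*$ by \eqref{elements}. To obtain estimates which are uniform near collisions, we use the eccentric anomaly as the time variable. Let
$$\varpi=\sqrt{2|E_*|/a},\qquad d\vartheta=\frac{\varpi\,dt}\lambda,\qquad r=\frac\lambda{\lambda_*},\qquad y_*=\frac{\lambda p}{\lambda_*\varpi}.$$
Then $a\lambda_*\varpi^2=k$ and $2\pi\lambda_*/\varpi=T_*$. Note that $\lambda^{1/2}\lesssim|E_*|^{-1/2}\lesssim\alpha$ on $I$. By \eqref{ode} with $z=v=0$,
$$\frac{dr}{d\vartheta}=y_*+O(\alpha),\qquad k\frac{dy_*}{d\vartheta}=a\lambda p^2+\frac{d_c}\lambda-k+O(\lambda^{1/2}+\lambda^2\mathcal D).$$
The energy relation in \eqref{ode} reads
\begin{equation}\label{en}
a\lambda p^2+\frac{d_c}\lambda=2k+2\lambda E_c+O(\lambda^{1/2}).
\end{equation}
By \eqref{unif}, $2\lambda E_c=-kr+O(\alpha)$. Therefore $\Xi=(1-r)+iy_*$ satisfies
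$$\frac{d\Xi}{d\vartheta}=i\Xi+O(\alpha+\lambda^2\mathcal D),\qquad\int\lambda^2\mathcal D\,d\vartheta=\varpi\int_I\lambda\mathcal D\,dt\lesssim\alpha .$$
Multiplying \eqref{en} by $r/k$ and using \eqref{unif}, we also get
\begin{equation}\label{amp}
|\Xi|^2=1-\frac{2d_*|E_*|}{k^2}+O(\alpha)=\ecc^2+O(\alpha)\qquad\text{on }I .
\end{equation}

Let $t_0\in I$ correspond to $\vartheta_0$. For $|\vartheta-\vartheta_0|\le4\pi$ we have $\Xi=\Xi(\vartheta_0)e^{i(\vartheta-\vartheta_0)}+O(\alpha)$. By \eqref{amp}, for some $\vartheta_1$,
$$r=1-\ecc\cos(\vartheta-\vartheta_1)+O(\alpha'),$$
where $\alpha'=\alpha$ if $\ecc\ge\frac12$, and $\alpha'=\sqrt\alpha$ otherwise. Since $2\pi\,dt/T_*=r\,d\vartheta$, there is $t_1$ with
$$\frac{2\pi(t-t_1)}{T_*}=(\vartheta-\vartheta_1)-\ecc\sin(\vartheta-\vartheta_1)+O(\alpha').$$
In particular, this range of $\vartheta$ covers the times $t\in I$ with $|t-t_0|\le T_*$. The function $r_\ecc$ is uniformly Lipschitz for $\ecc\le\frac12$. It is uniformly H\"older of order $\frac23$ for all $\ecc\le1$, because $|r_\ecc'|^2\le2/r_\ecc$. In both cases \eqref{ellipse} follows.
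\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{l:dec}, $\eta/|E|\le d\lesssim\lambda\lesssim1/|E|$ and $|z|\lesssim\lambda$. So $u$ is global and the first claims hold. Moreover $\alpha\lesssim|E|^{-1/2}$ on every interval, and $|E_*|\approx|E|$ by \eqref{Erad}. We apply Proposition \ref{p:unif} on an interval of length $\exp(c\sqrt{|E|})$ centered at $0$, and then decrease $c$.

Use the variables $|E|^{3/2}t$, $|E|(\lambda,z)$ and $|E|^{-1/2}(p,v)$. They turn \eqref{kep} with $\kappa=d_*$ into the same system with the bounded parameter $\kappa=|E|d_*$. The rescaled parameters of $u$ stay in a fixed compact subset of $\{\lambda>0\}$. By \eqref{ode} and \eqref{unif}, they solve this system up to two errors. The first is $O(|E|^{-1/2})$ pointwise. The second has $L^1$ norm $O(|E|^{-1/2}\int_I\mathcal D)=O(|E|^{-1/2})$.

Let $(\bar\lambda,\bar z)$ be the solution with the data $(\lambda,z,p,v)(t_0)$. Its energy is $E_*+O(|E|^{1/2})$, by \eqref{ode} and \eqref{unif}. Gronwall's lemma on a rescaled interval of length $T$ gives the result.
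\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $\|Q'\|_2^2=\frac12\|Q\|_2^2$ and $E_{\rm crit}(Q)=0$,
$$E=\frac d{2\lambda_0^2}-\frac k{\lambda_0}+O(1)=-\frac{(1+\ecc_0)k}{2\lambda_0}+O(1).$$
In normalized units $u_0=W(\lambda_0,0,0,0,0)+O(\sigma^2)$ in $H^1$. The implicit function theorem in Lemma \ref{l:dec} then gives $\|\eps(0)\|_{H^1}\lesssim\sigma^2$. By \eqref{Eexp} and \eqref{stars}, $E_*=E+O(1)$ and $d_*=d+O(\lambda_0^2)$. Hence
$$\lambda_*=\frac{\lambda_0}{1+\ecc_0}\big(1+O(\lambda_0)\big),\qquad\ecc^2=\ecc_0^2+O(\lambda_0).$$
As $\lambda\gtrsim d$ for all times, $\alpha\to0$ when $\lambda_0\to0$. By \eqref{ellipse}, on each interval in the statement the extreme values of $\lambda$ are $(1\pm\ecc_0+o(1))\lambda_*$. We conclude by \eqref{close1}, which gives $\|\partial_xu\|_2=(1+o(1))\|Q'\|_2/\lambda$.
\end{proof}

\appendix
\section{Proof of Lemmas \ref{l:N} and \ref{l:res}}\label{app}

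\begin{proof}[Proof of Lemma \ref{l:N}]
{\bf Step 1: The sign of $\cH$.} Let $\mathsf R(w)=(\cH-w)^{-1}$ and $\mathsf R_0(w)=(\cH-\mathsf V-w)^{-1}$, for $\mathrm{Re}\,w=\pm\frac12$. By (F2) and a Neumann series for large $|w|$, $\|\mathsf R(w)\|\lesssim|w|^{-1}$ on $L^2$.

The entries of $\mathsf R_0(w)$ have the kernels $\pm e^{-\varsigma|y|}/(2\varsigma)$, with $\varsigma=\sqrt{1\mp w}$ and $\mathrm{Re}\,\varsigma-\frac12\gtrsim|w|^{1/2}$. So, with either weight $\cosh(y/2)^{\pm1}$, the operator $\mathsf R_0(w)$ has norm $O(|w|^{-1})$ on $L^2$, and norm $O(|w|^{-1/2})$ from $L^2$ to $H^1$. The identity
$$\mathsf R-\mathsf R_0=-\mathsf R_0\mathsf V\mathsf R_0+\mathsf R_0\mathsf V\mathsf R\mathsf V\mathsf R_0$$
shows that $\mathsf R-\mathsf R_0$ maps $\{F:\sech(y/2)F\in L^2\}$ to $Y^2$ with norm $O(|w|^{-3/2})$. Define
$$\Sigma=\frac1{2\pi}\sum_\pm\mathrm{p.v.}\int_\R\mathsf R(\pm\tfrac12+is)\,ds=J+\frac1{2\pi}\sum_\pm\int_\R(\mathsf R-\mathsf R_0)(\pm\tfrac12+is)\,ds .$$
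Then $\Sigma$ commutes with $\cH$ and vanishes on the generalized kernel. Also $J\Sigma$ is symmetric, because $J\cH$ is, and it preserves the vectors of the form $\vec f$. We put
$$N(f,g)=\tfrac12\langle J\Sigma\vec f,\vec g\rangle ,$$
where $\langle\cdot,\cdot\rangle$ is the Hermitian product of $L^2$. This form is real and symmetric, and \eqref{Kbound} holds. We have $\overrightarrow{iLf}=i\cH\vec f$, and $J\cH\Sigma$ is symmetric. So $N(f,iLf)$ is both real and imaginary, hence zero.

Let $\mathcal X$ be the space of $F\in H^1(\R;\C^2)$ with $\langle JF,\vec Z_j\rangle=0$ for all $j$. By (F1), $\langle J\cH F,F\rangle$ is an equivalent Hilbert norm squared on $\mathcal X$. For this norm $\cH$ is self-adjoint, because $\mathsf R(\frac12)$ is bounded and symmetric. Its spectrum lies in $\{|\nu|\ge1\}$ by (F2), and $\Sigma=\sgn\cH$ on $\mathcal X$. Thus $\Sigma^2=1$ on $\mathcal X$, and
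$$0\le\langle J\Sigma F,F\rangle=\langle J\cH|\cH|^{-1}F,F\rangle\le\langle J\cH F,F\rangle .$$
Every $f\in H^1$ is the sum of an element of $\cZ$ and of some $f^\perp$ with $\vec f^\perp\in\mathcal X$. This gives $N(f)=N(f^\perp)\ge0$.

{\bf Step 2: Proof of \eqref{hardy}.} Let $q(f,g)=(Lf,g)-N(f,g)$. The splitting above is orthogonal for $q$, so we may assume that $(if,Z_j)=0$ for all $j$. Then $q(f)\ge0$ by Step 1.

Consider the space $\dot{\mathcal H}$ of functions with $f'\in L^2$, with the norm $\|f'\|_2+\|f\|_\loc$. Compactly supported functions are dense in it, and its bounded sets are precompact for $\|\cdot\|_\loc$. The form $q$ extends to $\dot{\mathcal H}$, because $q(f)-\|f'\|_2^2$ is a quadratic form which is continuous for $\|\cdot\|_\loc$.

If \eqref{hardy} failed, a minimizing sequence would therefore have a weak limit $f\ne0$ in $\dot{\mathcal H}$, with $(if,Z_j)=0$ and $q(f)=0$. Then $q(f,g)=0$ for all $g\in H^1$ with $\vec g\in\mathcal X$, by the Cauchy--Schwarz inequality. The same holds for $g\in\cZ$, since $Lg\in i\cZ$ and $\Sigma\vec g=0$. Hence $\cH\vec f=\Sigma\vec f$.

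The identities $\Sigma^2\vec f=\vec f$ and $\Sigma\cH\vec f=\cH\Sigma\vec f$ extend to $f$ by density. So $F_\pm=\vec f\pm\Sigma\vec f$ satisfy $\cH F_\pm=\pm F_\pm$. Also $F_\pm'\in L^2$, since $(\Sigma-J)\vec f\in Y^2$. By \eqref{nores}, $F_+=F_-=0$. So $f=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:res}]
Otherwise there are $R_n\to\infty$, $\nu_n\in\R$ and $F_n$ with $\|F_n\|_{L^2(-R_0,R_0)}=1$, for which the right-hand side is less than one. Then $\|F_n'\|_{L^2(-R_n,R_n)}\le1/\eta'$, and so $|F_n(y)|\lesssim1+|y|^{1/2}$. A subsequence converges locally uniformly to some $F\ne0$ with $F'\in L^2$. By dominated convergence, $\langle JF,\vec Z_j\rangle=0$ for all $j$. Moreover $(\cH-\nu_n)F_n\to0$ in $H^{-1}_{\loc}$.

Since $\cH F_n$ is bounded in $H^{-1}_\loc$ and $F\ne0$, the sequence $\nu_n$ is bounded. So $\cH F=\nu F$ for some real $\nu$, and $\nu=0$ by \eqref{nores}. Then $F$ decays exponentially and belongs to the kernel of $\cH$. The nondegeneracy in (F1) gives $F=0$, a contradiction.
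\end{proof}

\begin{thebibliography}{99}
\bibitem{BM} D. Bambusi and A. Maspero, \emph{Freezing of energy of a soliton in an external potential}, Comm. Math. Phys. 344 (2016).
\bibitem{BP} V. S. Buslaev and G. S. Perelman, \emph{On the stability of solitary waves for nonlinear Schr\"odinger equations}, Amer. Math. Soc. Transl. Ser. 2, 164 (1995).
\bibitem{Ca} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes 10, 2003.
\bibitem{CM19} S. Cuccagna and M. Maeda, \emph{On stability of small solitons of the 1-D NLS with a trapping delta potential}, SIAM J. Math. Anal. 51 (2019).
\bibitem{CM20} S. Cuccagna and M. Maeda, \emph{Long time oscillation of solutions of nonlinear Schr\"odinger equations near minimal mass ground state}, arXiv:1809.06584.
\bibitem{CM25} S. Cuccagna and M. Maeda, \emph{The asymptotic stability on the line of ground states of the pure power NLS with $0<|p-3|\ll1$}, J. Funct. Anal. (2025).
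\bibitem{Do} B. Dodson, \emph{Global well-posedness and scattering for the mass critical nonlinear Schr\"odinger equation with mass below the mass of the ground state}, Adv. Math. 285 (2015).
\bibitem{FP} G. Fibich and G. Papanicolaou, \emph{Self-focusing in the perturbed and unperturbed nonlinear Schr\"odinger equation in critical dimension}, SIAM J. Appl. Math. 60 (1999).
\bibitem{FGJS} J. Fr\"ohlich, S. Gustafson, B. L. G. Jonsson and I. M. Sigal, \emph{Solitary wave dynamics in an external potential}, Comm. Math. Phys. 250 (2004).
\bibitem{FOO} R. Fukuizumi, M. Ohta and T. Ozawa, \emph{Nonlinear Schr\"odinger equation with a point defect}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008).
\bibitem{GHW} R. H. Goodman, P. J. Holmes and M. I. Weinstein, \emph{Strong NLS soliton--defect interactions}, Phys. D 192 (2004).
\bibitem{HZ} J. Holmer and M. Zworski, \emph{Slow soliton interaction with delta impurities}, J. Mod. Dyn. 1 (2007).
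\bibitem{KMM} M. Kowalczyk, Y. Martel and C. Mu\~noz, \emph{Soliton dynamics for the 1D NLKG equation with symmetry and in the absence of internal modes}, J. Eur. Math. Soc. 24 (2022).
\bibitem{KS} J. Krieger and W. Schlag, \emph{Non-generic blow-up solutions for the critical focusing NLS in 1-D}, J. Eur. Math. Soc. 11 (2009).
\bibitem{KW} K. U. Kristiansen and C. Wulff, \emph{Exponential estimates of symplectic slow manifolds}, J. Differential Equations 261 (2016).
\bibitem{LMR} S. Le Coz, Y. Martel and P. Rapha\"el, \emph{Minimal mass blow up solutions for a double power nonlinear Schr\"odinger equation}, Rev. Mat. Iberoam. 32 (2016).
\bibitem{Ma} V. M. Malkin, \emph{On the analytical theory for stationary self-focusing of radiation}, Phys. D 64 (1993).
\bibitem{MMS} S. Masaki, J. Murphy and J. Segata, \emph{Stability of small solitary waves for the one-dimensional NLS with an attractive delta potential}, Anal. PDE 13 (2020).
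\bibitem{Me} F. Merle, \emph{Determination of blow-up solutions with minimal mass for nonlinear Schr\"odinger equations with critical power}, Duke Math. J. 69 (1993).
\bibitem{Ne} A. I. Neishtadt, \emph{The separation of motions in systems with rapidly rotating phase}, J. Appl. Math. Mech. 48 (1984).
\bibitem{Pe} G. Perelman, \emph{On the formation of singularities in solutions of the critical nonlinear Schr\"odinger equation}, Ann. Henri Poincar\'e 2 (2001).
\bibitem{RS} P. Rapha\"el and J. Szeftel, \emph{Existence and uniqueness of minimal blow-up solutions to an inhomogeneous mass critical NLS}, J. Amer. Math. Soc. 24 (2011).
\bibitem{TX} X. Tang and G. Xu, \emph{Minimal mass blow-up solutions for the $L^2$-critical NLS with the Delta potential for radial data in one dimension}, arXiv:2110.07834.
\bibitem{We83} M. I. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. 87 (1983).
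\bibitem{We85} M. I. Weinstein, \emph{Modulational stability of ground states of nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. 16 (1985).
\end{thebibliography}

\end{document}
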